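# Asymptotic Ergodicity of the Stiff Logistic Thermostat and Its Rate of Approach to Gibbs' Canonical Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logistic thermostat of Tapias, Bravetti, and Sanders won the 2016 Snook Prize on numerical evidence. We prove that its time averages converge in mean square to Gibbs' averages as the stiffness $\alpha$ grows. The proof covers every smooth even single-well potential with a normalizable Gibbs distribution, including
$$\{\ (q^2/2)\ ;\ (q^4/4)\ \}\ .$$
The averaging time must be long compared with $\alpha^2/\ln\alpha$, and this scale is sharp. On it the correlations of an adiabatic invariant obey an explicit diffusion equation. Exact ergodicity at fixed $\alpha$ and the Mexican Hat problem are not settled here.

## I. Weakly-Coupled Single Thermostats Lack Ergodicity

Nosé's 1984 dynamics [1] and Hoover's reformulation of it [2] preserve Gibbs' distribution, but an oscillator trajectory explores only part of it. The 2016 Snook Prize [3] asked for a remedy using one thermostat variable. Tapias, Bravetti, and Sanders [4] proposed equations of the form
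$$\{\ \dot q=p\ ;\ \dot p=-V'(q)-\alpha p\tanh(\alpha\zeta/\kappa)\ ;\ \dot\zeta=p^2-1\ \}\quad[\ \text{Logistic}\ ]\ .\tag{1}$$
They took $\kappa=2$, with $\alpha=10$ or $50$. Hoover and Hoover [5] confirmed their findings and examined $\kappa=1$. Sprott [6] later studied a discontinuous limit, and the 2024 Snook problem [7] turned to mixing rates. All this evidence for ergodicity is numerical.

The rigorous results point the other way. Legoll, Luskin, and Moeckel [8] found invariant tori for weakly-coupled Nosé-Hoover oscillators. Butler [9] did the same for other single thermostats, including the logistic one. We know of no theorem recovering Gibbs' averages from (1) in any regime. We give one for strong coupling.

Our mechanism resembles the jump of an adiabatic invariant at a separatrix [10]. Related slow-fast and piecewise-smooth maps are treated in [11]. We borrow the method of weighted unstable curves [12], Lasota and Yorke's variation estimate [13], and the matching of nearby curves [14]. The versions needed here are proved below. No independence of successive jumps is assumed.

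## II. The Stiff Logistic Thermostat Recovers Gibbs' Distribution

Fix $0<\kappa\le2$. Let $V$ be smooth and even, with $V(0)=0$, $V'>0$ for $q>0$, and $\int e^{-V}dq<\infty$. Put
$$\epsilon=1/\alpha\ ;\quad z=\alpha\zeta\ ;\quad \sigma=\alpha t\ ;\quad G(z)=\kappa\ln\cosh(z/\kappa)\ ;\quad g=G'\ .$$
In the fast time $\sigma$ the motion equations and their invariant probability measure are
$$\{\ q_\sigma=\epsilon p\ ;\ p_\sigma=-\epsilon V'-g(z)p\ ;\ z_\sigma=p^2-1\ \}\ \longrightarrow\ d\mu\propto e^{-V-p^2/2-G}\,dq\,dp\,dz\ .$$
The measure does not depend on $\alpha$. Solutions exist for all time because $V+p^2/2+G$ has the bounded derivative $-g$.

At $\epsilon=0$ the quantity
$$y=p\,e^{-p^2/2-G(z)}$$
is conserved. Its levels with $0<|y|<y_*=e^{-1/2}$ are loops in the $(p,z)$ plane. Define
$$P(y)=\oint d\sigma\ ;\quad D(y)=\oint p\,d\sigma\ ;\quad \Phi(y)=\int_{|y|}^{y_*}D\ ;\quad Z=\Phi(0)\ .$$
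The adiabatic invariant is
$$\mathcal E=V(q)-\ln[\,\Phi(y)/Z\,]\ .$$
For $E>0$ let $q_E>0$ solve $V(q_E)=E$, and put $F(E)=V'(q_E)$. Integrating along the curve $\{\mathcal E=E,\ y>0\}$, define
$$n(E)=\int_{-q_E}^{q_E}\frac{dq}{D}\ ;\qquad \tau(E)=\int_{-q_E}^{q_E}\frac{P\,dq}{D}\ .$$
Because $e^{-p^2/2-G}dp\,dz=|dy\,d\sigma|$, we have
$$d\mu\propto Ze^{-E}\,dE\,dq\,d\sigma/|D|\ .\tag{2}$$
Thus $\mathcal E$ has the distribution $d\pi\propto e^{-E}\tau\,dE$. Finally, set
$$\mathcal LU=\frac{(\mathcal DU')'}{e^{-E}\tau(E)}\ ;\qquad \mathcal D(E)=\tfrac43e^{-E}F(E)^2\ .$$
Here $-\mathcal L$ is the self-adjoint operator on $L^2(e^{-E}\tau\,dE)$ given by the form $\int\mathcal DU'^2dE$ on its maximal domain. Its kernel consists of the constants.

For an observable $A\in L^2(\mu)$, let $A_T$ be its average over the original time interval $0\le t\le T$. Let $\hat A(\mathcal E)$ be its conditional mean given $\mathcal E$. Brackets denote $\mu$ averages.

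**Theorem.** *Let $\alpha\to\infty$ and $T_\alpha=\alpha^2/\ln\alpha$.*

1. *If $T/T_\alpha\to\infty$, then $A_T\to\langle A\rangle$ in $L^2(\mu)$. The choice $T=\infty$ is allowed.*
2. *If $T\to\infty$ and $T/T_\alpha\to0$, then $A_T\to\hat A(\mathcal E)$ in $L^2(\mu)$.*
3. *For real $f\in L^2(\pi)$, locally uniformly in $t\ge0$,*
$$\langle\, f(\mathcal E(0))\,f(\mathcal E(tT_\alpha))\,\rangle\longrightarrow\int f\,e^{t\mathcal L}f\,d\pi\ .$$

Part 2 shows that the time scale is sharp. For example, $A=\min(V,1)$ has $0<\hat A(E)\le E$, so $\hat A$ is not constant.

Part 1 implies that $\mu(\mathcal S_\alpha\cap\mathcal B)-\mu(\mathcal S_\alpha)\mu(\mathcal B)\to0$ for any invariant sets $\mathcal S_\alpha$ and any fixed set $\mathcal B$. No fixed hole in $(q,p,z)$ space survives the stiff limit.

Throughout the proof,
$$L=\ln\alpha\ ;\quad K=\lceil\sqrt L\,\rceil\ ;\quad s=\epsilon K\ ;\quad \ell=\ln(1/|y|)\ ,$$
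so that $s^{-2}\sim T_\alpha$. Constants may depend on a fixed compact range of energies. The exponent $\delta>0$ can be taken arbitrarily small. A bound written $O^*(\cdot)$ also holds after any fixed number of derivatives $\partial_q$ and $y\partial_y$.

## III. Stiff Motion Is a Train of Momentum Pulses

**Lemma 1.** *For $y>0$ we have $D'(y)<0$. As $y\to0^+$,*
$$D\sim\sqrt{8\ell}\ ;\quad dD/d\ell\sim\sqrt{2/\ell}\ ;\quad d^jD/d\ell^j=O(\ell^{1/2-j})\ ;\quad P=O(\ell)\ .$$
*The function $\tau$ is continuous, $n$ is smooth, and $n'>0$.*

*Proof.* Put $W(p)=(p^2-1)/2-\ln p$ and $x=\ln(y_*/y)$. With $p\,d\sigma$ as time element, the loop is the orbit of energy $x$ for the Hamiltonian $W+G$. Its period $D$ is the $x$ derivative of the enclosed area. Therefore
$$\int_0^\infty e^{-\lambda x}D\,dx=\int_0^\infty e^{-\lambda W}dp\int e^{-\lambda G}dz
=\frac{e^{\lambda/2}}2\Big(\frac2\lambda\Big)^{\frac{\lambda+1}2}\Gamma\Big(\frac{\lambda+1}2\Big)\frac{\kappa\sqrt\pi\,\Gamma(\kappa\lambda/2)}{\Gamma(\kappa\lambda/2+1/2)}\ .$$
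Binet's formula states that
$$\ln\Gamma(x)=(x-\tfrac12)\ln x-x+\tfrac12\ln2\pi+\int_0^\infty\Big(\tfrac12\coth\tfrac t2-\tfrac1t\Big)e^{-xt}\,\frac{dt}t\ .$$
Together with the duplication formula, it converts the transform to
$$\frac{\pi\sqrt{2\kappa}}\lambda\exp\int_0^\infty e^{-\lambda x}k(x)\,dx\ ;\qquad 2x\,k(x)=\tanh\frac x{2\kappa}-\frac1x+\frac1{\sinh x}\ .$$
Now
$$1/x-1/\sinh x\le\min(x/6,1/x)<\tanh(x/4)\ .$$
The first inequality follows from the series for $\sinh$. The second holds at $x=\sqrt6$, and hence everywhere by concavity and monotonicity. So $k>0$. Expanding the exponential into convolution powers gives $dD/dx=\pi\sqrt{2\kappa}\sum_{j\ge1}k^{*j}/j!>0$.

Let $w_1(x)$ and $w_2(x)$ be the lengths of $\{W\le x\}$ and $\{G\le x\}$. Then
$$D=w_1'*w_2'=2w_1+w_1'*(w_2'-2)\ .$$
Here $w_1\sim\sqrt{2x}$, with the corresponding derivative asymptotics, and $w_2'=2(1-e^{-2x/\kappa})^{-1/2}$. Splitting the last convolution at $x/2$ bounds its $j$th derivative by $O(x^{-1/2-j})$. This gives the estimates for $D$. Also $P=\oint p^2d\sigma\le D\max p=O(D\sqrt\ell)$, which gives the claims about $P$ and $\tau$.

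Finally, $1/D=\varpi(E-V(q))$ for a function with $\varpi(0^+)=0$ and $\varpi'>0$. Hence $n(E)=2\int_0^E\varpi'(x)q_{E-x}\,dx$. This convolution is smooth for $E>0$ and has a positive derivative. ∎

Call a crossing of $z=0$ a *peak* if $|p|>1$ and a *pause* if $|p|<1$. A *pulse* runs from a pause through a peak to the next pause. We use coordinates $(q,y)$ at peaks and rename them $(u,Y)$ at pauses. Both sections carry the invariant flux measure $e^{-V}dq\,dy$.

**Lemma 2.** *Let $q$ be bounded and $|y|\ge\epsilon^{12}$, with $|y|$ bounded away from $y_*$. The pauses after $(+)$ and before $(-)$ the peak $(q,y)$ are*
$$u^\pm=q\pm\tfrac\epsilon2D(y)+O^*(\epsilon^2|y|^{-\delta})\ ;\quad Y^\pm=y\mp\tfrac\epsilon2V'(q)\Phi(y)+O^*(\epsilon^2|y|^{-\delta})\ .\tag{3}$$
*The pulse and its duration are within $O(\epsilon^{1/2})$ of those at $\epsilon=0$. With $(u^\pm,y)$ as independent variables the same expansions hold, and*
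$$\partial_yY^\pm=1+O^*(\epsilon|y|^{-\delta})\ ;\qquad Y^-(u,\epsilon^{12})-Y^-(u,-\epsilon^{12})=O(\epsilon^{11})\ .\tag{4}$$

*Proof.* After the peak the friction $g$ is nonnegative. The growth rate of the variational equations is therefore at most $C(\epsilon+|p|)$. Its integral over the unperturbed half loop is $O(\sqrt\ell)$. The same integral bound holds for orbits within $\epsilon^{1/2}$ of that half loop, since its duration is $O(\ell)$. Gronwall's inequality bounds the actual deviation by $\epsilon e^{C\sqrt\ell}\ll\epsilon^{1/2}$, which closes the argument.

Higher variations obey the same linear equations, with forcing polynomial in $p=O(\sqrt\ell)$ and in lower variations. Every derivative in $(q,\ell,\epsilon)$ is thus $O(e^{C\sqrt\ell})=O(|y|^{-\delta})$. Both crossings are uniformly transverse, so these bounds pass to the section map.

Taylor's formula in $\epsilon$ now gives (3). The first-order terms follow from $dq=\epsilon p\,d\sigma$ and the exact relation
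$$dy=\epsilon V'(q)\,e^{-p^2/2-G}\,dz\ .$$
Green's theorem gives $\oint e^{-p^2/2-G}dz=-\Phi$, and the two half loops contribute equally. The preceding pause is obtained by reversing the signs of $\sigma$, $z$, and $\epsilon$.

Preservation of the flux measure gives $\partial_yY|_u=e^{V(u)-V(q)}\partial_uq|_y$. This proves the first part of (4).

For the second part, follow the two orbits forward from their pauses. Both have $|p|=O(\epsilon^{1/2})$ and $z=-\sigma+O(\epsilon L)$ for $\sigma\le11L$. Their difference obeys
$$(\Delta p)_\sigma=[\,g(\sigma)+O(\epsilon L)\,]\Delta p+O(\epsilon^{1/2})(|\Delta q|+|\Delta z|)\ .$$
Here $\Delta q$ and $\Delta z$ start from zero and have derivatives $O(\epsilon^{1/2})|\Delta p|$. While $|\Delta p|$ exceeds half its running maximum, its logarithmic derivative is $g(\sigma)+O(\epsilon L)$. That condition therefore persists, and $|\Delta p|$ grows by at least $\epsilon^{-11}/C$. Its final value is below one, so it was initially $O(\epsilon^{11})$. ∎

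The next peak is consequently the unique solution of $Y^+(u,y_j)=Y^-(u,y_{j+1})$, unless the pause falls in a *gap* of width $O(\epsilon^{11})$.

## IV. Turning Points Kick the Adiabatic Invariant

A *flight* is a maximal run of pulses of one sign. We identify $(q,p,z)$ with $(-q,-p,z)$, so a flight has $y_1,\dots,y_m>0$ and $y_0,y_{m+1}<0$. Its initial and final phases are
$$a=\frac{|y_0|}{|y_0|+y_1}\ ;\qquad b=\frac{y_m}{y_m+|y_{m+1}|}\ .$$
The final phase of one flight is the initial phase of the next. Let $\epsilon J^-$ and $\epsilon J^+$ be the values of $V$ at the first and last pauses.

Define $E_m$ by $n(E_m)=\epsilon m$, and keep it in a compact subset of $(0,\infty)$. Abbreviate
$$\mathbb I=[\epsilon^{10},1-\epsilon^{10}]\ ;\quad F=F(E_m)\ ;\quad\omega=1/n'(E_m)\ ;\quad\bar D=D(\epsilon)\ ;\quad\Lambda(b)=-\partial_bD(\epsilon ZFb)\ .$$
By Lemma 1, on $\mathbb I$,
$$\bar D\sim\sqrt8\,K\ ;\qquad\Lambda\asymp1/(Kb)\ ;\qquad|\Lambda'|\le C/(Kb^2)\ .\tag{5}$$
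The letter $\eta$ stands for any function on $\mathbb I^2$ whose size, and whose variation along every monotone arc, are $O(1/K)$.

**Lemma 3.** *In this energy range the flights with $m$ pulses and phases in $\mathbb I$ form a* cell, *parametrized by all $(a,b)\in\mathbb I^2$. On them $\mathcal E=E_m+o(1)$, $J^-(a,b)=J^+(1-b,1-a)$, and*
$$J^+=E_m/\epsilon-F\bar D(b-\tfrac12)+F[\,D(\epsilon ZFb)-\bar D\,]+O(1)\ ,\tag{6}$$
$$\partial_aJ^+=-\omega+\eta\ ;\qquad\partial_bJ^+=-F\bar D(1+\eta)-F\Lambda(b)(1+\eta)\ .\tag{7}$$
*The flux measure divided by $\epsilon Z$ is*
$$d\nu=\epsilon\omega e^{-E_m}(1+\eta)\,da\,db\ .\tag{8}$$
*For fixed $a$, the ranges of $J^-$ in consecutive cells are disjoint intervals separated by $O(\epsilon^{10})$.*

*Proof. The interior of a flight.* When consecutive $y$ values exceed $\epsilon/C$, equations (3) are the trapezoidal rule, with residual $O^*(\epsilon^2y^{-\delta})$, for the vector field
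$$X=(\,D(y),\,-V'(q)\Phi(y)\,)\ .$$
This field conserves $\mathcal E$ and goes from $y=0$ back to $y=0$ in time $n(\mathcal E)$.

Let $J=\mathcal E/\epsilon$ and $N(J)=n(\epsilon J)/\epsilon$. Let $\epsilon\theta$ be the time elapsed along $X$ since $y=0$. Near the two ends, $\epsilon\theta$ and $\epsilon(N-\theta)$ respectively equal $\int_0^ydy/(|V'|\Phi)$, taken at constant $\mathcal E$. Thus the $q$ derivatives of $\epsilon J$ and $\epsilon\theta$ are $O^*(1)$, and their $y$ derivatives are $O^*(\sqrt\ell)$. Conversely, $\partial_J$ and $\partial_\theta$ have the form $O^*(\epsilon\sqrt\ell)\partial_q+O^*(\epsilon)\partial_y$.

The integral remainder of the trapezoidal rule is $O^*(\epsilon^3y^{-2}\ell^{-1/2})$ in $q$ and $O^*(\epsilon^3/y)$ in $y$. One pulse therefore acts as
$$(J,\theta)\mapsto(J,\theta+1)+O^*(\epsilon y^{-\delta}+\epsilon^2y^{-2}\ell^{-1/2})\ .$$
Each derivative in $(J,\theta)$ multiplies this error bound by $O(\epsilon/y)$. Along a flight $y_j\asymp\epsilon\min(j,m+1-j)$ for $2\le j\le m-1$. The errors sum to $O(1)$, and their first and second derivatives sum to $O(1/K)$. The chain rule gives
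$$(J_{m-1},\theta_{m-1})=(J_2,\theta_2+m-3)+\mathsf e\ .\tag{9}$$
Here $\mathsf e$ denotes a bounded function with first and second derivatives $O(1/K)$. When it depends on a phase $b$, we allow an extra $O(\epsilon^{1/2}/[b(1-b)])$ in $\partial_b^2\mathsf e$, and likewise for $a$. The first derivatives of $\mathsf e(a,b)$ are then of type $\eta$.

*The turn.* For functions of $b$, let $O^*$ refer to $b(1-b)\partial_b$. Write $R$ for a function such that $R$ and $\partial_bR$ are $O^*(\epsilon^{1/2})$.

At the last pause $u$, put $y_m=b\Delta$ and $y_{m+1}=-(1-b)\Delta$. Equations (3) and (4) give
$$\Delta=\epsilon ZV'(u)(1+R)\ ;\qquad\partial_bY=\epsilon ZV'(u)[\,1+O^*(\epsilon^{1/2})\,]\ .\tag{10}$$
Let $v$ be the position of the preceding pause. Then $u=v+\epsilon D(y_m)+O^*(\epsilon^2y_m^{-\delta})$, so $b\partial_bu=O^*(\epsilon)$ at fixed $v$. In the variables $(v,b)$ it follows that
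$$y_m=\epsilon ZV'(v)(b+R)=\epsilon ZV'(v)\,b\,[1+O^*(\epsilon^{1/2})]\ ;\quad y_{m-1}=\epsilon ZV'(v)(1+b+R)\ .$$
For $y\asymp\epsilon$ we have $D=\bar D+O^*(1/K)$ and $Z-\Phi=y\bar D+O^*(\epsilon/K)$. Substitution in the definitions gives
$$\begin{aligned}
N(J_{m-1})-\theta_{m-1}&=1+b+\mathsf e\ ,\\
J_{m-1}&=V(v)/\epsilon+V'(v)\bar D(b+\tfrac12)+\mathsf e\ ,\\
J^+&=V(v)/\epsilon+V'(v)D(y_m)+O^*(\epsilon^{1/2})\ .
\end{aligned}\tag{11}$$
The last remainder is a function of $(v,y_m)$. The other two are smooth in $v$, whose derivatives in $(J_{m-1},b)$ are $O(\epsilon K)$. They are therefore also of type $\mathsf e$ in the latter variables.

*Joining the pieces.* Time reversal gives $\theta_2=2-a+\mathsf e$ and the relation between $J^-$ and $J^+$. With (9) and (11),
$$N(J_2)=m+b-a+\mathsf e(J_2,a,b)\ .$$
At fixed $a$ and $m$, the quantity $N(J_{m-1})-\theta_{m-1}$ varies with $J_2$ at the positive rate $n'+o(1)$. The interior estimates remain valid while it exceeds $1/2$. Hence there is exactly one solution for each $b\in\mathbb I$, and
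$$J_{m-1}=E_m/\epsilon+\omega(b-a)+\mathsf e(a,b)\ .$$

In (11), $V'(v)-F$, its first derivatives, and their variations are $O(\epsilon K)$. Replacing $V'(v)$ by $F$ in the second line changes only $\mathsf e$. In the third line, replace $V'(v)D(y_m)$ by $FD(\epsilon ZFb)$. The total remainder contributes a term $\eta$ to $\partial_aJ^+$. To $\partial_bJ^+$ it contributes $1/b$ times a function of size and variation $O(L\epsilon^{1/2})$, which is $\Lambda\eta$ by (5). This proves (6) and (7). Equations (7) and (10) give (8).

Finally, increase $J_2$ past the value where $b=1-\epsilon^{10}$. Here $y_m\asymp\epsilon$, so the interior estimates extend through pulse $m$. They show that $y_m$ increases at a rate $\asymp\epsilon$, while $u$ moves at a rate $O(\epsilon K)$. Since $\partial_uY^\pm=O(\epsilon)$, the following pause crosses the gap at a rate $\asymp\epsilon$. By (4), the next cell begins after an increase of $O(\epsilon^{10})$ in $J_2$, and hence in $J^-$. ∎

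We record two consequences of the proof.

First, $\epsilon\theta$ advances by $\epsilon(1+o(1))$ per interior pulse. Riemann summation, with integrable logarithmic singularities at the ends, gives
$$\int_{\rm flight}A\,dt=\int\frac{dq}{|D|}\oint A\,d\sigma+o(1)\tag{12}$$
for bounded uniformly continuous $A$. In particular, a flight lasts $\tau(E_m)+o(1)$.

Second, consider a peak in our energy range that belongs to no cell. Within $O(1/\epsilon)$ pulses, forward or backward, it meets a gap or a peak with $|y|=O(\epsilon^{11})$. Such exceptional peaks have flux measure $O(\epsilon^{10})$.

## V. Successive Flights Stretch the Phase

The map from one flight to the next is
$$\mathcal M(m,a,b)=(m',b,c)\ ,\quad\text{where}\quad J_m^+(a,b)=J_{m'}^-(b,c)\ .$$
For $b$ in a fixed compact subset of $(0,1)$, equation (6) gives
$$m'-m=B(1-2b)+O(1)\ ;\qquad B=F\bar D/\omega\asymp K\ .\tag{13}$$
For all phases in $\mathbb I$ it gives $|m'-m|\le CK$.

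A *curve* is a $C^1$ graph $a=w(b)$ in a cell, defined on an interval, with $-1\le w'\le0$ and $\operatorname{Var}w'\le1$. It is *full* if that interval is $\mathbb I$.

A *family* $\mathcal G$ is a finite list of curves carrying signed weights $\rho(b)\,db$. Its mass is $|\mathcal G|=\sum\int|\rho|$. Its variation is $\operatorname{Var}\mathcal G=\sum\operatorname{Var}\rho$, where each $\rho$ is extended by zero. The *children* of a weighted curve are its images in the various cells.

**Lemma 4.**

(a) *A curve has $O(K)$ children. They are curves, and all but at most two are full. On a curve, $\mathcal M$ is undefined on a set of length $O(\epsilon^9)$.*

(b) $\operatorname{Var}\mathcal{MG}\le(C/K)\operatorname{Var}\mathcal G+3|\mathcal G|$.

(c) *If $\rho$ is the indicator of an interval $I$, the child weights differ by total mass $o(1)$ from the constants*
$$p_{m'}=\operatorname{length}\{\,b\in I:\lfloor m+B(1-2b)\rfloor=m'\,\}\ .$$

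(d) *Let two curves in one cell have the same domain and weight $\rho$, and lie within $\Delta\le1$ of each other. Corresponding children lie within $C\Delta/K$ on their common domain, and*
$$\sum_{m'}\|\rho_{m'}-\tilde\rho_{m'}\|_1\le C\sqrt\Delta\,\operatorname{Var}\rho\ .$$

*Proof.* The child $b=w_{m'}(c)$ solves
$$\Psi(b,c)=J^-_{m'}(b,c)-J^+_m(w(b),b)=0\ .$$
By (7), $\Psi_c=\omega+\eta$ and
$$\Psi_b=F[\,2\bar D(1+\eta)+\Lambda(b)(1+\eta)+\Lambda(1-b)(1+\eta)\,]\ .$$
So each child is a single arc with $-C/K\le w'_{m'}<0$. It is full unless it comes from an end of the parent. Each of the $O(K)$ gaps removes a length $O(\epsilon^{10}/K)$.

The terms $\eta$ contribute $O(K^{-2})$ to the variation of each $w'_{m'}$. Using (5) for the remaining terms,
$$\sum_{m'}\operatorname{Var}w'_{m'}\le\frac CK+C\int_0^{1/2}\frac{K\,db}{(1+K^2b)^2}\le\frac CK\ .$$
This proves (a).

The child weights are $\rho_{m'}=(\rho\circ w_{m'})|w'_{m'}|$. Their interior variations sum to at most $(C/K)\operatorname{Var}\rho$. On a full child, the two endpoint values are bounded in sum by the interior variation plus twice the mean of $|\rho_{m'}|$. On the other children they are at most $(C/K)\sup|\rho|$. This proves (b).

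For $b$ in a fixed compact subset of $(0,1)$ we have $|w'_{m'}|=(1+o(1))/(2B)$. Combining this with (13), and then enlarging the subset, proves (c).

In (d) the two functions $\Psi$ differ by $O(\Delta)$, so their roots in $b$ differ by $O(\Delta/K)$. The primitive of $\rho_{m'}-\tilde\rho_{m'}$ is therefore $O(\Delta\sup|\rho|/K)$. For any function $\phi$ on $[0,1]$, subdivision into $j$ equal intervals gives
$$\|\phi\|_1\le2j\sup_x\Big|\int_0^x\phi\Big|+\frac{\operatorname{Var}\phi}j\ .$$
Take $j=\lceil\Delta^{-1/2}\rceil$ and sum over the children. ∎

## VI. Conservation of Flux Gives Fick's Law

Equation (13) is too rough to determine the mean drift of $\mathcal E$. We obtain the limiting equation from conservation of measure instead.

Fix $\lambda>0$, a continuous $f$ with $|f|\le1$, and a window $[E_-,E_+]\subset(0,\infty)$. An orbit is *lost* when $\mathcal M$ is undefined or leads outside the window. On the cells in the window define the bounded function $S$ by
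$$S=r_mf(E_m)+(1-r_m)\,S\circ\mathcal M\ ;\qquad r_m=1-e^{-\lambda s^2\tau(E_m)}\ ,\tag{14}$$
with $S\circ\mathcal M=0$ upon loss. Then $|S|\le1$. We use the following notation.

- $h(m)$ is the mean of $S$ on the line $a=1/2$ in cell $m$.
- $\|\phi\|_m$ is the supremum of $|\int\phi\,db|$ over all curves in cell $m$. Integration by parts gives $|\int\phi\rho\,db|\le\|\phi\|_m\operatorname{Var}\rho$.
- $\Omega(m)=\max_{|m'-m|\le K}\|S-h(m)\|_{m'}$ is the local oscillation.
- $Kd(m)$ is the distance, in cells, from $m$ to the nearer end of the window.

For $d(k)$ large, define the flux of $S$ across level $k$:
$$Q(k)=\int(\,1_{m\le k}-1_{m'\le k}\,)\,S\circ\mathcal M\,d\nu\ .$$
Invariance of $\nu$, equation (14), and the bound on exceptional peaks give
$$Q(k_2)-Q(k_1)=\int_{k_1<m\le k_2}r_m\,[\,S\circ\mathcal M-f(E_m)\,]\,d\nu+O(\epsilon^9)\ .\tag{15}$$
Constants carry almost no flux:
$$\int(\,1_{m\le k}-1_{m'\le k}\,)\,d\nu=O(\epsilon^9)\ .\tag{16}$$

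To prove (16), take the peaks with $\mathcal E\le E_-/2$, together with the peaks of all flights having $E_m\ge E_-/4$ and $m\le k$. The return map to the peak section preserves a finite measure, so exits from this set balance entries. By Lemma 2, one pulse changes $\mathcal E$ by $o(1)$ throughout this region, outside a set of measure $O(\epsilon^{11})$. Apart from measure $O(\epsilon^{10})$, the exits and entries are thus the turns counted in (16). Division by $\epsilon Z$ finishes the argument.

**Lemma 5.** *Let $m_0$ and $\gamma$ depend on $\epsilon$, with $d(m_0)\to\infty$ and $\gamma d(m_0)\ge1$. Put $h_0=h(m_0)$ and suppose that, throughout the window,*
$$\|S-h_0\|_m\le\gamma\,(1+|m-m_0|/K)\ .\tag{17}$$
*Then, with coefficients evaluated at $E_{m_0}$,*
$$h(m_0+K)-h(m_0)=\frac{\omega\,Q(m_0)}{s\,\mathcal D}+o(\gamma)\ ;\qquad\Omega(m_0)\le\frac{C|Q(m_0)|}s+o(\gamma)\ .\tag{18}$$

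*Proof.* Note that $\gamma\ge s/C$. Write $[\mathcal G]$ for the integral of $S-h_0$ over a family. Include the factor $1-r_m$ in the image weights and discard lost children. Lemma 4(b) still holds, and (14) becomes
$$[\mathcal G]=[\mathcal{MG}]+\sum r_m(f(E_m)-h_0)\int\rho\ -\ h_0\cdot(\text{lost weight})\ .\tag{19}$$

*Step 1: Light families contribute little.* Suppose that $\operatorname{Var}\mathcal G\le C$, that $|\mathcal G|\le\beta\le C$, and that $\mathcal G$ lies within $HK$ cells of $m_0$. We claim that
$$|[\mathcal G]|\le C\gamma(1+H)\beta^{1/3}\ .\tag{20}$$
Apply (19) $j=\lceil\log_2(2+1/\beta)\rceil$ times. By Lemma 4(b), the final family has variation $O(\beta)$. By (17), it contributes at most $C\gamma(1+H+j)\beta$.

At each step the middle term of (19) is $O(s^2\beta)$. The weight lost in gaps is at most $\min(\beta,C\epsilon^9)\le C\gamma\sqrt\beta$. Loss at an end of the window requires $H+Cj\ge d(m_0)\ge1/\gamma$, so that weight is at most $\gamma(H+Cj)\beta$. Adding these bounds proves (20).

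*Step 2: Full curves in one cell agree.* Take two such curves, with weight one, within $O(K)$ cells of $m_0$. Apply (19) to both. The middle terms cancel.

On the common domain of each pair of corresponding children, give both the weight of the first child. Call these parts matched, and collect the differences from the true weights in remainder families. Repeat with the matched parts.

Restriction to an interval does not increase the variation of a weight. By Lemma 4(b), all these families therefore have bounded variation. Matched curves of generation $j$ lie within $(C/K)^j$ of each other. The remainders they produce have mass at most $\beta_j$, where
$$\beta_0=o(1)\ \text{ by Lemma 4(c)}\ ;\qquad\beta_j=C(C/K)^{j/2}\ \ (j\ge1)\ \text{ by Lemma 4(d)}\ .$$
The two lost weights also differ by at most $\beta_j$, and this difference is estimated as in Step 1. For fixed $\epsilon$, the matched mass tends to zero because $\min r_m>0$. By (20), the two original integrals differ by at most
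$$C\gamma\sum_{j\ge0}(1+j)\beta_j^{1/3}=o(\gamma)\ .$$

*Step 3: The local profile is linear.* Put $\xi=(m-m_0)/B$. Let $\chi_\epsilon(\xi)$ be the step function with values $(h(m)-h_0)/\gamma$.

Apply (19) once to a curve with domain $I$ and weight one. Lemma 4(c) and Step 1 let us replace the child weights by $p_{m'}$. Step 2 lets us replace the full children by the lines $a=1/2$. Uniformly for bounded $\xi$,
$$\int_I(S-h_0)\,db=\gamma\int_I\chi_\epsilon(\xi+1-2b)\,db+o(\gamma)\ .\tag{21}$$
In particular, $\chi_\epsilon(\xi)=\frac12\int_{\xi-1}^{\xi+1}\chi_\epsilon+o(1)$.

Together with (17), this gives locally uniform convergence along subsequences. Any limit $\chi$ grows at most linearly and equals its own mean over $[\xi-1,\xi+1]$. Its Fourier transform is supported at the origin, the only real zero of $1-(\sin x)/x$. So $\chi$ is a polynomial of degree at most one. Since $\chi(0)=0$, we have $\chi(\xi)=\chi_1\xi$.

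Equation (21) now gives
$$\Omega(m_0)\le C\gamma|\chi_1|+o(\gamma)\ ;\qquad h(m_0+K)-h_0=\gamma\chi_1K/B+o(\gamma)\ .$$

*Step 4: The flux fixes the slope.* By (14) and (16), replacing $S\circ\mathcal M$ by $S-h_0$ changes $Q(m_0)$ by $O(s^3)$.

On a line of constant $a$, the set where $m'>m_0$ is an interval, apart from gaps of total length $O(\epsilon^9)$. Equation (13) locates its endpoint to within $o(1)$. Use (8) and (21), and write $x=1-2b$. Up to an error $o(s\gamma)$,
$$Q(m_0)=\epsilon\omega Be^{-E}\gamma\chi_1\int_{-1}^1\frac{dx}2\int(1_{\xi\le0}-1_{\xi+x\le0})(\xi+x)\,d\xi=\tfrac16\epsilon\omega Be^{-E}\gamma\chi_1\ .$$
The inner integral equals $x^2/2$. Finally,
$$\tfrac16(\epsilon\omega B)^2e^{-E}=\tfrac16(\epsilon F\bar D)^2e^{-E}\sim s^2\mathcal D\ .$$
Eliminating $\chi_1$ gives (18). The sequence was arbitrary, so the errors are uniform. ∎

It remains to verify the hypothesis (17).

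**Lemma 6.** $\max_md(m)\Omega(m)=O(1)$.

*Proof.* Otherwise take a sequence of maximizers $m_0$ with $d_0\gamma_0\to\infty$, where $d_0=d(m_0)$ and $\gamma_0=\Omega(m_0)$. Since $\gamma_0\le2$ and $d_0\le C/s$, both $d_0$ and $\gamma_0/s$ tend to infinity.

Within $Kd_0/2$ cells of $m_0$ we have $\Omega\le2\gamma_0$. Thus (17) holds, with $\gamma=C\gamma_0$, about every center within $Kd_0/4$ cells of $m_0$. For nearby cells this follows by adding steps of length $K$. For distant cells it follows from $|S|\le1$.

The second part of (18) gives $|Q(m_0)|\ge s\gamma_0/C$. By (15), $Q$ varies by only $O(s^2)=o(s\gamma_0)$. The first part of (18) then shows that $\lfloor d_0/4\rfloor$ consecutive increments of $h$ have one sign and size at least $\gamma_0/C$. Their sum diverges, contradicting $|h|\le1$. ∎

On compact subsets of the open window we now have $\Omega=O(s)$. Adding steps as above shows that Lemma 5 applies there with $\gamma=Cs$.

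By (15) and (18), $h$ and $Q/s^2$ converge locally uniformly along subsequences, as functions of $E$. Call the first limit $U$. Summing (18) identifies the second as $\mathcal DU'$. Equations (8) and (15) then give
$$(\mathcal DU')'=\lambda e^{-E}\tau\,(U-f)\ ;\qquad|U|\le1\ .\tag{22}$$

## VII. Diffusion Leads to Gibbs' Averages

*Removing the window.* Equation (22) has only one bounded solution on $(0,\infty)$. Let $U$ be the difference of two. Then $(\mathcal DU')'$ is integrable, so $\mathcal DU'$ has a limit at each end. The integral
$$\int\frac{dE}{\mathcal D}=\frac34\int\frac{e^V}{V'}\,dq$$
diverges at zero because $V'\le Cq$. It diverges at infinity because $e^V/V'\ge2-V'e^{-V}$. Boundedness of $U$ therefore forces both limits to vanish. Multiplying the homogeneous equation by $U$ and integrating gives $U=0$.

The bounded solution is thus $U_f=\lambda(\lambda-\mathcal L)^{-1}f$. Take windows increasing to $(0,\infty)$ and a diagonal subsequence in $\epsilon$. Bounded solutions of (22) are locally precompact, so the limits for these windows converge locally to $U_f$. For $f=1$ they converge to one.

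*Returning to the flow.* Put
$$\mathcal Rf=\lambda s^2\int_0^\infty e^{-\lambda s^2t}f(\mathcal E(t))\,dt\ .$$
Until loss, each flight has $\mathcal E=E_m+o(1)$ and duration $\tau(E_m)(1+o(1))$, uniformly. Let $S_f$ and $S_1$ be the solutions of (14) for $f$ and for the constant one. For an initial point on a flight in the window,
$$|\mathcal Rf-S_f|\le(1-S_1)+o(1)\ ,$$
because $1-S_1$ is the discount factor remaining at the time of loss.

By (2), (8), and (12), these flights fill the part of phase space with $\mathcal E$ in the window, up to measure $o(1)$. Multiply by $f(\mathcal E)$ and integrate. Let $\epsilon\to0$, and then enlarge the window. The term $1-S_1$ disappears, leaving
$$\langle f(\mathcal E)\,\mathcal Rf\rangle\longrightarrow\int f\,\lambda(\lambda-\mathcal L)^{-1}f\,d\pi\qquad(\lambda>0)\ .$$
The limit does not depend on the subsequence.

The left side is the integral of $\lambda^2/(\lambda^2+x^2)$ against the symmetric spectral measure of the rescaled autocorrelation. These integrals determine such a measure. The total mass is always $\int f^2d\pi$, which is also the spectral mass of $t\mapsto\int fe^{|t|\mathcal L}f\,d\pi$. The spectral measures therefore converge weakly, and their Fourier transforms converge locally uniformly. Bounded continuous functions are dense in $L^2(\pi)$, so **Part 3** follows.

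*General observables.* Let $A$ be continuous with compact support. Flights alternate in direction. By (2) and (12), the integral of $A-\hat A(\mathcal E)$ over two consecutive flights is $o(1)$. Its average over a fixed time $T_0$ is therefore $O(1/T_0)+o(1)$ in each window, outside initial conditions of measure $o(1)$.

Cut a longer time interval into blocks of length $T_0$, and use invariance of $\mu$. Let $\alpha$, then $T_0$, and then the window grow. This gives
$$\|A_T-(\hat A(\mathcal E))_T\|_2\to0\quad\text{whenever }\alpha,T\to\infty\ .\tag{23}$$
Time averaging and conditional averaging are contractions, so (23) extends to all $A\in L^2(\mu)$.

If $T/T_\alpha\to0$, Part 3 gives $\|\hat A(\mathcal E(t))-\hat A(\mathcal E(0))\|_2\to0$ uniformly for $t\le T$. With (23), this proves **Part 2**.

Finally, put $f=\hat A-\langle A\rangle$. For fixed $t>0$, Part 3 and (23) give the limiting sampling error
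$$\|A_{tT_\alpha}-\langle A\rangle\|_2^2\longrightarrow\frac2{t^2}\int_0^t(t-t')\int f\,e^{t'\mathcal L}f\,d\pi\,dt'\ .$$
The right side tends to zero as $t\to\infty$, because $f$ is orthogonal to the kernel of $\mathcal L$. Cutting $[0,T]$ into blocks of length $tT_\alpha$ proves **Part 1**. The mean ergodic theorem includes the case $T=\infty$. ∎

The theorem gives no error bound at the particular stiffnesses used in [4, 5], and it allows islands whose total measure vanishes as $\alpha$ grows. The Mexican Hat needs a further idea. The force vanishes at its barrier top, so the estimates of Section IV fail at an energy inside the range being sampled.
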